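\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Shorter proofs of the Leung--Reiner signature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leung and Reiner stated three lower bounds for the signature of the toric
variety of a simple polytope, under convexity hypotheses on its normal fan.
Their argument is complete only for smooth varieties. We replace it there by
Liouville's theorem and a volume formula, and we prove the first and third
bounds for singular varieties as well. The third reduces to counting polygons.
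The first follows from a shortened form of Choi's proof of the Charney--Davis
conjecture.

We obtain the second bound as stated only in dimension two. In higher
dimensions we prove what the original argument establishes, namely the smooth
case with a smaller constant.
\end{abstract}
\maketitle

\section{Introduction}

The face numbers $f_0,\ldots,f_d$ of a simple $d$-polytope $P$ determine the
Betti numbers of its toric variety, so geometric facts about the variety can
become inequalities among face numbers. Leung and Reiner \cite{LR} did this
with the signature. Let $d=2k>0$ throughout, and put
\[
f(P,t)=\sum_{j=0}^d f_jt^j,\qquad \sigma(P)=f(P,-2).
\]
Thus $\sigma(P)$ is the alternating sum of the $h$-vector. Their starting
point, reproved in Section \ref{vertices}, is the following.

\begin{theorem}\label{signature}
The number $\sigma(P)$ is the signature of the intersection form in the middle
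degree of McMullen's ring of $P$. For rational $P$ it is the signature of the
toric variety.
\end{theorem}

Their main theorem concerns the sign and size of $\sigma(P)$. Let $\Delta$ be
the inner normal fan of $P$. The \emph{star} of a ray is the union of the cones
containing it. The fan is \emph{locally convex} if each star is convex, and
\emph{locally pointed convex} if in addition no star contains a line. It is
\emph{locally strongly convex} if, moreover, each cone in the link of a ray is
cut out of its star by a supporting hyperplane. For rational $P$, the primitive
generators of each maximal cone span a sublattice of finite index, and $m(P)$
is the least common multiple of these indices. We call $P$ \emph{Delzant} if
$m(P)=1$. Finally, write
\[
1-x\cot x=\sum_{a\ge1}b_ax^{2a},\qquad b_a=\frac{2\zeta(2a)}{\pi^{2a}}>0,
\qquad b_1=\frac13,\quad b_2=\frac1{45}.
\]

\begin{theorem}\label{main}
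Let $P$ be a rational simple polytope of dimension $d=2k$.
\begin{enumerate}
\item[(i)] If $\Delta$ is locally convex, then $(-1)^k\sigma(P)\ge0$.
\item[(ii)] If $\Delta$ is locally pointed convex, and either $m(P)=1$ or
$d=2$, then
\[
(-1)^k\sigma(P)\ge \frac{b_k\,f_{d-1}}{m(P)^{d-1}}.
\]
\item[(iii)] If $\Delta$ is locally strongly convex, then $(-1)^k\sigma(P)$ is
at least the coefficient of $x^d$ in
\[
\frac1{m(P)^{d-1}}\sum_{j=0}^d f_{d-j}\,(1-x\cot x)^j .
\]
\end{enumerate}
\end{theorem}

Parts (i) and (iii) are those of \cite[Theorem 1.2]{LR} at full strength.
\emph{Part (ii) falls short of the statement printed there}, which has $1/3$ in
place of $b_k$ and no restriction on $m(P)$. For $d\ge4$ we neither prove nor
disprove that statement. It is not proved in \cite{LR} either, for two reasons.
First, the signature formula used there holds in general only when $m(P)=1$, as
Maxim and Sch\"urmann pointed out \cite[\S1]{MS}. Second, the terms retained in
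the proof of (ii) carry the coefficient $b_k$, but are counted with the
coefficient $b_1$. Section \ref{examples} illustrates both points. What the
argument of \cite{LR} establishes is Theorem \ref{main} for Delzant polytopes.

In the Delzant case, Leung and Reiner use the Hirzebruch signature theorem and
the positivity of conormal bundles. Bressler and Robayo Bargans \cite{BR}
reprove (i) for unimodular fans by developing a Riemann--Roch theorem for
sheaves on fans. In Section \ref{cotangent} we keep Leung and Reiner's idea of
expanding $(-1)^k\sigma(P)$ into non-negative terms, but use no varieties,
sheaves or characteristic classes. We also observe that (iii) is vacuous for
$d\ge6$ and follows from Euler's relation for $d=4$.

For general $P$, part (i) is a case of the Charney--Davis conjecture \cite{CD},
recently proved by Choi \cite{Choi}; see also \cite[Corollary 9.9]{Links}.
Section \ref{mirror} follows Choi's strategy, and the squaring lemma there is
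his. We simplify the other half of his proof, a vanishing theorem for a division
ring. He obtains it from an embedding in a right-angled Artin group, the
existence, uniqueness and universality of Hughes-free division rings, Cohn's
theory of free ideal rings, and a deformation along a tree. We use a short
induction which needs only Cohn's theory.

\section{The alternating sum as a sum over vertices}\label{vertices}

Let $M,N$ be dual lattices and $P\subset M_\R$. Let $F_1,\ldots,F_r$ be the
facets of $P$, with inner normals $n_1,\ldots,n_r$, taken primitive when $P$ is
rational. Write $C_i$ for the star of the ray through $n_i$. For a face $F$ put
$I(F)=\{i:F\subset F_i\}$. At a vertex $p$, let $(e_{p,i})_{i\in I(p)}$ be the
basis dual to $(n_i)_{i\in I(p)}$. These vectors point along the edges at $p$.
For $v\in N_\C$ put
\[
v_{p,i}=\langle e_{p,i},v\rangle .
\]

Call $v\in N_\R$ \emph{generic} if no $v_{p,i}$ vanishes, and then let
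$\ind(p)$ be the number of negative $v_{p,i}$. Every face has a unique vertex at
which $v$ is largest, and $p$ is that vertex for $\binom{\ind(p)}j$ faces of
dimension $j$. This gives the standard formulas
\begin{equation}\label{index}
f_j=\sum_p\binom{\ind(p)}{j},\qquad \sigma(P)=\sum_p(-1)^{\ind(p)} .
\end{equation}

Theorem \ref{signature} is not needed later, but it follows quickly from
\eqref{index}, without the Hodge--Riemann relations. We deform the form to a
diagonal one, in the manner of Eisenbud and Levine \cite{EL}.

\begin{proof}[Proof of Theorem \ref{signature}]
We use this description of the ring \cite{Brion}. The continuous conewise
polynomial functions $g=(g_p)$ on $\Delta$ form a graded free module of rank
$f_0$ over the polynomials on $N_\R$. Its reduction at $v=0$ is McMullen's ring,
which for rational $P$ is the cohomology of the toric variety. The expression
\[
B_v(g,h)=\sum_p\frac{g_p(v)\,h_p(v)}
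{|\det(n_i)_{i\in I(p)}|\,\prod_{i\in I(p)}v_{p,i}}
\]
is a polynomial in $v$, and $B_0$ is the non-degenerate intersection form.

In a homogeneous basis, $\det B_v$ is a homogeneous polynomial which is non-zero
at $0$. So it is constant, and the signature of $B_v$ does not depend on $v$.
At $v=0$ only the middle degree contributes to the signature. At a generic $v$
the displayed sum diagonalizes $B_v$, with signs $(-1)^{\ind(p)}$.
\end{proof}

The next lemma translates the convexity hypotheses.

\begin{lemma}\label{convex}
Suppose that $\Delta$ is locally convex.
\begin{enumerate}
\item[(a)] $\Delta$ is flag: rays which pairwise span cones together span a cone.
\item[(b)] $C_i=\{w\in N_\R: w_{p,i}\ge0\text{ for all vertices }p\text{ of }F_i\}$.
\item[(c)] If $\Delta$ is locally strongly convex, then every $2$-face of $P$ has
at least five edges.
\end{enumerate}
\end{lemma}

\begin{proof}
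(a) Let $\tau$ be a cone of $\Delta$ each of whose rays spans a cone with $n_i$.
By convexity, a relative interior point of $\tau$ lies in $C_i$, hence in a cone
containing $n_i$. Then $\tau$ is a face of that cone, so $\tau$ and $n_i$ span a
cone. Now induct on the number of rays.

(b) Let $p\in F_i$. The cone spanned by the $n_j$ with $j\in I(p)\setminus\{i\}$
separates the normal cone of $p$ from that of a vertex outside $F_i$. So it lies
in the boundary of $C_i$, and its span $e_{p,i}^\perp$ supports $C_i$. This gives
one inclusion. Conversely, take $w$ in the right-hand side, and let $p$ be a
vertex minimizing $w$ on $F_i$. Then $w_{p,j}\ge0$ for all $j\in I(p)$, so
$w=\sum_j w_{p,j}n_j$ lies in $C_i$.

(c) Let $F_a,F_i,F_b$ cut out three consecutive edges of a $2$-face with $q$
edges, and let $p$ be the vertex between the first two. By strong convexity,
$e_{p,i}^\perp$ meets $C_i$ only in the boundary cone used in (b). Hence
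$\langle e_{p,i},n_b\rangle>0$. So the first edge, on leaving $p$, moves away
from the line of the third. In other words, the interior angles at the two ends
of the middle edge add up to more than $\pi$. Summing over all edges gives
$2(q-2)\pi>q\pi$, so $q>4$.
\end{proof}

\section{Lower bounds derived from a cotangent identity}\label{cotangent}

Here we prove parts (ii) and (iii) of Theorem \ref{main}, and part (i) for
Delzant polytopes. Fix a generic $v\in N$. The first lemma is the toric case of
the rigidity of the signature \cite{AH}. Cancelling poles is a familiar way to
prove such identities; compare \cite{HM}.

\begin{lemma}\label{cot}
If $P$ is Delzant, then, as meromorphic functions of $t$,
\[
(-1)^k\sigma(P)=\sum_p\prod_{i\in I(p)}\cot(t\,v_{p,i}).
\]
\end{lemma}

\begin{proof}
Consider $\Phi(w)=\sum_p\prod_i\cot w_{p,i}$ on $N_\C$. Its terms have at most
simple poles along the hyperplanes $\langle e,w\rangle\in\pi\Z$, where $e$ is a
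primitive edge direction. The vertices whose terms have a pole along such a
hyperplane are paired off by the edges parallel to $e$. Let $pq$ be one of these
edges. Its directions at $p$ and $q$ are $e$ and $-e$. For $i\in I(pq)$, the
lattice vector $e_{q,i}-e_{p,i}$ annihilates every $n_j$ with $j\in I(pq)$, so it
lies in $\Z e$. Since $\cot$ is odd and $\pi$-periodic, the two residues cancel.
Thus $\Phi$ is holomorphic outside codimension two, and hence entire.

The entire function $\Phi(tv)$ has period $\pi$. Since $\cot z\to\mp\sqrt{-1}$
uniformly as $\operatorname{Im}z\to\pm\infty$, it tends to $(-1)^k\sigma(P)$ in
both directions, by \eqref{index}. It is constant by Liouville's theorem.
\end{proof}

Substitute $\cot x=x^{-1}+\sum_{a\ge1}b_a(-x)^{2a-1}$ in the lemma and take the
constant term in $t$. Choosing the factors at $p$ in which $x^{-1}$ is not used
amounts to choosing a face $F$ containing $p$. So
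\begin{equation}\label{expansion}
(-1)^k\sigma(P)=\sum_{F,\,a}V(F,a)\prod_{i\in I(F)}b_{a_i},\qquad
V(F,a)=\sum_{p\in F}\frac{\prod_{i\in I(F)}(-v_{p,i})^{2a_i-1}}
{\prod_{j\in I(p)\setminus I(F)}v_{p,j}},
\end{equation}
where $a=(a_i)_{i\in I(F)}$ runs over tuples of positive integers with sum $k$.

\begin{lemma}\label{volume}
Let $P$ be Delzant. If $\Delta$ is locally convex, then every $V(F,a)\ge0$. If
$\Delta$ is locally pointed convex, then $V(F_i,k)\ge1$ for every facet $F_i$.
\end{lemma}

\begin{proof}
Let $s=\dim F=\sum_i(2a_i-1)$. For $i\in I(F)$ put
$Q_i=\conv\{e_{p,i}:p\text{ a vertex of }F\}$. If $p,q$ are vertices of $F$, then
\[
e_{q,i}-e_{p,i}=\sum_{j\in I(p)\setminus I(F)}\langle e_{q,i},n_j\rangle\,e_{p,j},
\]
and the coefficients are non-negative by Lemma \ref{convex}(b). So $Q_i-e_{p,i}$
lies in the cone spanned by the edge directions of $F$ at $p$. For $y_i\ge0$,
the Minkowski sum $K=F+\sum_iy_iQ_i$ therefore has a vertex at
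$p+\sum_iy_ie_{p,i}$, with the same edge directions. It has no other vertices,
since the normal cones of these already cover $N_\R$.

At each vertex these edge directions form a basis of the lattice parallel to
$F$, which we normalize to have covolume one. Lawrence's formula for the volume
of a simple polytope \cite{Lawrence} then reads
\[
\vol_s K=\frac1{s!}\sum_{p\in F}
\frac{\bigl(-\langle p,v\rangle-\sum_{i\in I(F)}y_iv_{p,i}\bigr)^s}
{\prod_{j\in I(p)\setminus I(F)}v_{p,j}} .
\]
The coefficient of $\prod_i y_i^{2a_i-1}$ is $V(F,a)/\prod_i(2a_i-1)!$. The
volume of a Minkowski sum is a polynomial with non-negative coefficients
\cite[\S5.1]{Schneider}, so $V(F,a)\ge0$.

For $F=F_i$, the leading coefficient gives $V(F_i,k)=(d-1)!\vol_{d-1}Q_i$. If
$C_i$ contains no line, the vectors $e_{p,i}$ span $M_\R$, by Lemma
\ref{convex}(b). Then $Q_i$ is a lattice polytope of dimension $d-1$, so its
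volume is at least $1/(d-1)!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i),(ii) when $m(P)=1$]
Apply Lemma \ref{volume} to \eqref{expansion}. All terms are non-negative, and
in case (ii) each facet contributes at least $b_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii), and of (ii) when $d=2$]
Each vertex lies in $\binom d2$ faces of dimension two, so Lemma \ref{convex}(c)
gives
\begin{equation}\label{pentagons}
5f_2\le\binom{2k}2f_0 .
\end{equation}
On the other hand, averaging \eqref{index} over $v$ and $-v$ gives
\[
f_2=\frac12\sum_p\left[\binom{\ind(p)}2+\binom{2k-\ind(p)}2\right]>\binom k2f_0,
\]
with strict inequality because some vertex has index $0$. Hence
$5(k-1)<2(2k-1)$, that is, $k\le2$. (This bound on the average size of a
$2$-face is Nikulin's \cite{Nikulin}.)

Let $d=4$. From $f_1=2f_0$ and Euler's relation, $f_0=f_2-f_3$. So
\eqref{pentagons} says $f_2\ge6f_3$, and
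\[
\sigma(P)=f_2-5f_3+16>\frac{f_2}6\ge\frac{f_2}9+\frac{f_3}{45}.
\]
The last expression is $m(P)^3$ times the required bound.

Let $d=2$. Then pointed and strong convexity coincide, and both (ii) and (iii)
assert that $f_1-4\ge f_1/(3m(P))$. This was proved above for $m(P)=1$. For
$m(P)\ge2$ it follows from $f_1\ge5$.
\end{proof}

\section{Non-negativity derived from the mirror construction}\label{mirror}

It remains to prove Theorem \ref{main}(i) for arbitrary $m(P)$. We use only that
$\Delta$ is flag, which is Lemma \ref{convex}(a).

Let $W$ be the group with generators $s_1,\ldots,s_r$ and relations $s_i^2=1$,
and $s_is_j=s_js_i$ whenever $F_i$ meets $F_j$. Let $G$ be the kernel of
$W\to(\Z/2)^r$. Take copies of $P$ indexed by $(\Z/2)^r$, and glue two of them
along $F_i$ when their indices differ only in the $i$th place. Davis's theorem
\cite{Davis,DavisBook} says that, for flag $\Delta$, the result $X$ is a closed
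aspherical $d$-manifold with fundamental group $G$. Each $j$-face of $P$ occurs
$2^{r-d+j}$ times in $X$, so
\begin{equation}\label{euler}
\chi(X)=2^{r-d}\sigma(P).
\end{equation}

Put $\F=\F_2$. For a left $\F G$-module $V$, write $H^j(V)$ for
$H^j(G;V)=H^j(X;V)$, and $V^\vee$ for the dual module $\Hom_\F(V,\F)$.
Poincar\'e duality gives
\begin{equation}\label{duality}
H^j(V)^\vee\cong H^{d-j}(V^\vee).
\end{equation}
Unmarked tensor products are over $\F$, with the diagonal action of $G$.

\begin{lemma}\label{division}
There is a division ring $D\supset\F G$, with an anti-automorphism
$x\mapsto\bar x$ extending $g\mapsto g^{-1}$, such that $\Ext^j_{\F G}(D,V)=0$
for all $j>0$ and all left $D$-modules $V$.
\end{lemma}

\begin{lemma}[Choi {\cite[Proposition 4.4]{Choi}}]\label{square}
Let $V$ be an $\F G$-module. If $H^j(V\otimes V)=0$ for all $j<d$, then
$H^j(V)=0$ for all $j<k$.
\end{lemma}

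We first deduce the theorem, and then prove the two lemmas.

\begin{proof}[Proof of Theorem \ref{main}(i)]
The action of $G$ on $D^\vee$ extends to $D$ by
$(x\lambda)(y)=\lambda(\bar xy)$. So for $j>0$,
\[
H^j\bigl((D\otimes D)^\vee\bigr)=H^j\bigl(\Hom_\F(D,D^\vee)\bigr)
=\Ext_{\F G}^j(D,D^\vee)=0 .
\]
By \eqref{duality} and Lemma \ref{square}, $H^j(D)=0$ for $j<k$. The same holds
for $D^\vee$, which is a direct sum of copies of $D$, since $X$ is a finite
complex. By \eqref{duality} again, $H^j(D)=0$ for $j>k$. The cochains of $X$
with coefficients in $D$ form a complex of right $D$-vector spaces with one
basis element for each cell. Hence $\chi(X)=(-1)^k\dim_DH^k(D)$, and
\eqref{euler} finishes the proof.
\end{proof}

For Lemma \ref{division} we quote one classical result. An $n\times n$ matrix is
\emph{full} if it is not the product of an $n\times(n-1)$ matrix and an
$(n-1)\times n$ matrix.

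\begin{theorem}[Cohn]\label{cohn}
Let $S$ be a skew group ring of a free group over a division ring. Then every
left ideal of $S$ is free. The ring obtained from $S$ by universally inverting
all full matrices is a division ring containing $S$.
\end{theorem}

Indeed, $S$ is a coproduct of skew Laurent polynomial rings over the division
ring. So it is a free ideal ring \cite[\S5.3]{CohnSkew}, and
\cite[Corollary 7.5.14]{CohnFIR} applies. The devices in the next proof are also
known. Series with free quotients appear for Artin groups in \cite{HS}, division
rings are built in stages in \cite{Lewin}, and the treatment of $\Ext^1$ is that
of \cite[Chapter 4]{Schofield}.

\begin{proof}[Proof of Lemma \ref{division}]
Let $W_j$ be the quotient of $W$ obtained by killing $s_{j+1},\ldots,s_r$, and
let $G_j$ be the kernel of $G\to W_j$. Then $G=G_0\supset\cdots\supset G_r=1$
are normal subgroups of $G$. We claim that each $G_{j-1}/G_j$ is free. We have
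\[
W_j=W_{j-1}*_L\bigl(L\times\langle s_j\rangle\bigr),
\]
where $L$ is generated by the $s_i$ with $i<j$ and $F_i\cap F_j\ne\emptyset$.
The natural map $W_j\to W_{j-1}\times\langle s_j\rangle$ is injective on both
factors of the amalgam. So its kernel acts freely on the Bass--Serre tree and is
free \cite[\S I.4]{Serre}. This kernel contains $G_{j-1}/G_j$, which proves the
claim.

Working up the series, we construct for each term $H$ a division ring
$E\supset\F H$, generated as a division ring by $\F H$, such that
\begin{enumerate}
\item inversion extends to an anti-automorphism of $E$, and conjugation by each
$g\in G$ extends to an automorphism of $E$;
\item $\Ext^j_{\F H}(E,V)=0$ for $j>0$ and all $E$-modules $V$.
\end{enumerate}
Because $\F H$ generates $E$, the extensions in (1) are unique. So they satisfy
the same relations as on $H$, and elements of $H$ act by inner automorphisms.
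Also, an $\F H$-linear map of $E$-modules is $E$-linear, because the scalars
commuting with it form a division subring.

For $H=1$ take $E=\F$. Given $H$ and $E$, the next term splits as
$H'=H\rtimes\Gamma$ with $\Gamma$ free. By (1) we can form the skew group ring
\[
S=E\rtimes\Gamma=\F H'\otimes_{\F H}E .
\]
Let $E'\supset S$ be the division ring of Theorem \ref{cohn}; it is generated by
$\F H'$. Conjugation by $G$ acts on $S$ through its actions on $H'$ and $E$, and
$gx\mapsto\bar xg^{-1}$ (for $g\in H'$, $x\in E$) is an anti-automorphism of $S$.
These maps preserve full matrices, after transposing in the second case. So they
extend to $E'$, which gives (1).

Let $V$ be an $E'$-module. By Shapiro's lemma,
$\Ext^j_{\F H'}(S,V)=\Ext^j_{\F H}(E,V)=0$ for $j>0$. Moreover $\F H'$-linear
maps of $S$-modules are $S$-linear. So a free $S$-resolution of $E'$ computes
both sides of
\[
\Ext^j_{\F H'}(E',V)=\Ext^j_S(E',V).
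\]
The right side vanishes for $j\ge2$, since left ideals of $S$ are free. For
$j=1$, let $0\to V\to U\to E'\to0$ be an extension of $S$-modules. A full
$n\times n$ matrix acts bijectively on $V^n$ and on $(E')^n$, hence on $U^n$. So
this is an extension of $E'$-modules, and it splits. This gives (2). The last
ring constructed is $D$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{square}]
We reproduce Choi's argument. Let $T$ exchange the factors of $V\otimes V$, and
let $\Sigma$ and $\Lambda$ be the kernel and image of $1+T$. In characteristic
two, $x\mapsto x\otimes x$ induces an isomorphism $V\to\Sigma/\Lambda$, as one
checks in a basis. So there are exact sequences
\[
0\to\Sigma\to V\otimes V\to\Lambda\to0,\qquad
0\to\Lambda\to\Sigma\to V\to0 .
\]
Let $n<k$, and assume inductively that $H^j(V)=0$ for $j<n$. For $0\le j\le n$,
the first sequence shows that $H^j(\Sigma)$ is a quotient of $H^{j-1}(\Lambda)$,
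and the second shows that $H^{j-1}(\Lambda)$ embeds in $H^{j-1}(\Sigma)$. Hence
$H^n(\Sigma)=0$. It now suffices to lift each $V$-valued $n$-cocycle $a$ to a
$\Sigma$-valued cocycle.

Triangulate $X$ and order its vertices. Steenrod's cup-$i$ products
\cite{Steenrod,Medina}, formed on the universal cover, give $V\otimes V$-valued
cochains $c_i=a\smile_i a$ of degree $2n-i$, with
\[
\delta c_0=0,\qquad \delta c_{i+1}=(1+T)c_i,\qquad c_n(z)=a(z)\otimes a(z)
\]
for every $n$-simplex $z$. We find cochains $y_0=0,y_1,\ldots,y_n$ such that each
$c_i+(1+T)y_i$ is a cocycle. Given $y_i$ with $i<n$, this cocycle has degree less
than $d$, so it equals $\delta y_{i+1}$ for some $y_{i+1}$. Since $(1+T)^2=0$,
\[
\delta\bigl(c_{i+1}+(1+T)y_{i+1}\bigr)=(1+T)c_i+(1+T)c_i=0 .
\]
The final cocycle $c_n+(1+T)y_n$ takes values in $\Sigma$ and lifts $a$.
\end{proof}

\section{Examples}\label{examples}

Two examples show what stands between Theorem \ref{main}(ii) and the bound
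printed in \cite{LR}.

First take a pentagon with normals $(1,0),(0,1),(-1,\ell),(-1,0),(0,-1)$, where
$\ell$ is a positive integer. Its fan is locally convex, and $-\sigma(P)=1$. The
toric divisors have self-intersections $0,-\ell,-1/\ell,-1/\ell,0$. The formula
of \cite[Lemma 3.1]{LR} would give $-\sigma(P)=(\ell+2/\ell)/3$, which exceeds
$1$ for $\ell\ge3$. So for singular varieties that formula is not even a lower
bound. This is why Section \ref{mirror} is needed.

Next take the Coxeter zonotope of type $D_4$, which is Delzant and has a locally
pointed convex fan. Its $h$-vector is $(1,44,102,44,1)$, so $\sigma(P)=16$ and
$f_3=48$. The printed bound $f_3/3$ is attained. For $24$ of the facets, $Q_i$ is
an octahedron and $V(F_i,2)=4$. For the other $24$, it is a unit cube and
$V(F_i,2)=6$. The facet terms of \eqref{expansion} therefore add up to only
$(24\cdot4+24\cdot6)/45=16/3$. Even for smooth varieties, then, the constant
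$1/3$ cannot be obtained from the facet terms alone.

\end{document}
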